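# Entries of rough functions of sample covariance matrices: the sharp Sobolev exponent and a Donsker theorem under four moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Rourke, Renfrew and Soshnikov proved that the entries of $f(M)$, for a sample covariance matrix $M$, have Gaussian fluctuations when $f\in H^s$ with $s>3$. Under weaker hypotheses on $M$, we prove this for every $s>1/2$, and we show that it fails for a continuous function in $H^{1/2}$. The central limit theorem holds in general deterministic directions, and uniformly over functions of bounded $p$-variation for any $p<2$. As a consequence, for i.i.d. entries with finite fourth moment, we determine exactly when Silverstein's eigenvector process converges to a Brownian bridge.

## 1. Introduction

### 1.1 Setting

Let $A=(a_{ik})$ be an $N\times n$ matrix with independent entries, whose laws may depend on $N$. Throughout we assume
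$$\mathbb Ea_{ik}=0,\qquad \mathbb E|a_{ik}|^2=1,\qquad \sup_{N,i,k}\mathbb E|a_{ik}|^4<\infty,\qquad c:=n/N\to c_\infty\in(0,\infty).$$
The entries are either real ($\beta=1$), or complex with $\mathbb Ea_{ik}^2=0$ ($\beta=2$). Put
$$M=N^{-1}AA^*,\qquad \kappa_{ik}=\mathbb E|a_{ik}|^4-4+\beta.$$
With $E_\pm=(1\pm\sqrt c)^2$, the Marchenko–Pastur law is
$$\mu_N(d\lambda)=(1-c)_+\delta_0+\frac{\sqrt{(E_+-\lambda)(\lambda-E_-)}}{2\pi\lambda}1_{[E_-,E_+]}(\lambda)\,d\lambda .$$
Let $\mu$ be the same law with parameter $c_\infty$, and put $\rho(f)=c_\infty^{-1/2}\int(\lambda-c_\infty)f\,d\mu$.

For deterministic unit vectors $u,v$, which may depend on $N$ and are real if $\beta=1$, we study
$$Z_N^{uv}(f)=\sqrt N\Big(u^*f(M)v-u^*v\int f\,d\mu_N\Big).$$

### 1.2 Previous results

O'Rourke, Renfrew and Soshnikov [ORS, Theorems 1.6 and 1.7] proved a joint CLT for $\sqrt N(f(M)_{ij}-\mathbb Ef(M)_{ij})$ when $f\in H^s$, $s>3$. They assume one fourth-moment Lindeberg condition on the whole matrix and another on the rows involved. The strongest related results we know are the following.

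* **Test functions.** For general directions, Bai, Miao and Pan [BMP] treated analytic $f$, and Xia and Bai [XB] treated $f\in C^3$ under eight moments. Yang [Y] treated $f\in C^{1,\alpha}$ under $8+\varepsilon$ moments, with $c_\infty\neq1$.
* **Wigner matrices.** Assuming all moments are finite, Erdős and Schröder [ES] treated $f$ of bounded variation. They left open the tightness of the process indexed by half-lines.
* **Kolmogorov distance.** Xi, Yang and Yin [XYY] proved the almost sure bound $N^{-1/2+\varepsilon}$ for the distance between the spectral measure of $u$ and $\mu_N$, under eight moments and with $c_\infty\ne1$.
* **Brownian bridge.** Silverstein [S1, S2] proved that the process (1.2) below converges to a Brownian bridge for symmetric i.i.d. entries with finite fourth moment and $u=N^{-1/2}(\pm1,\dots,\pm1)$. He showed that convergence for all $u$ forces $\mathbb Ea_{11}^4=3$. He notes in [S2] that it might hold only for Gaussian entries. Bao, Pan and Zhou [BPZ] proved a Wigner analogue with four matching moments and $\|u\|_\infty\to0$.

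The papers [Y] and [XYY] also allow a non-identity population covariance. We keep the model of [ORS].

### 1.3 New results

Fix $L>(1+\sqrt{c_\infty})^2$. For a Borel function $f:\mathbb R\to\mathbb R$, put
$$\operatorname{var}_p(f)=\sup_{0\le\lambda_0<\dots<\lambda_l\le L}\Big(\sum_j|f(\lambda_j)-f(\lambda_{j-1})|^p\Big)^{1/p},\qquad \|f\|_{[p]}=\sup_{\mathbb R}|f|+\operatorname{var}_p(f).$$
Let $\mathcal F_p=\{f:\|f\|_{[p]}\le1\}$.

**Theorem 1.** *Let $1\le p<2$. For all unit vectors $u,v$,*
$$\mathbb E|Z_N^{uv}(f)|^2\le C\|f\|_{[p]}^2,\qquad \sup_{f\in\mathcal F_p}|Z_N^{uv}(f)|=O_{\mathbb P}(1).$$

In particular, the Kolmogorov distance above is $O_{\mathbb P}(N^{-1/2})$ under four moments, including when $c_\infty=1$.

We say that $u$ satisfies (L) if, for every $\varepsilon>0$,
$$\frac1N\sum_{i,k}\mathbb E|u_ia_{ik}|^4\,1\{|u_ia_{ik}|>\varepsilon N^{1/4}\}\to0.\tag{L}$$
For $u=e_i$ this is the row condition of [ORS]. It holds for every $u$ if the entries have one common law independent of $N$.

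**Theorem 2.** *Let $1\le p<2$. Let $\mathcal U$ consist of a fixed number of orthonormal vectors satisfying (L). Assume that the limits*
$$\kappa(u,v,u',v')=\lim_{N\to\infty}\frac1n\sum_{i,k}\kappa_{ik}\bar u_iv_i\bar u'_iv'_i\qquad(u,v,u',v'\in\mathcal U)$$
*exist. Then the processes $Z_N^{uv}$, $u,v\in\mathcal U$, converge jointly in distribution in $\ell^\infty(\mathcal F_p)$ to centered, jointly Gaussian processes with*
$$\begin{aligned}\mathbb E\,Z^{uv}(f)Z^{u'v'}(g)={}&\big[(u^*v')(u'^*v)+(2-\beta)(u^*u')(v^*v')\big]\operatorname{Cov}_\mu(f,g)\\&+\kappa(u,v,u',v')\rho(f)\rho(g).\end{aligned}\tag{1.1}$$
*Moreover, $\mathbb EZ_N^{uv}(f)\to0$ for each $f\in\mathcal F_p$.*

Suprema over $\mathcal F_p$ and convergence in $\ell^\infty$ are understood using outer probability, as in [VW].

**Corollary 3.** *The conclusions of [ORS, Theorems 1.6 and 1.7] hold whenever $\|f\|_{[p]}<\infty$ for some $p<2$. This includes all $f\in H^s$ with $s>1/2$, all bounded $f\in C^\alpha$ with $\alpha>1/2$, and all $f$ of bounded variation. Neither the Lindeberg condition on the whole matrix nor independence of real and imaginary parts is needed. One may center by either $\mathbb Ef(M)_{ij}$ or $\delta_{ij}\int f\,d\mu_N$.*

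Both exponents are sharp.

**Theorem 4.** *(a) There are a real ensemble with uniformly bounded entries, satisfying all hypotheses of [ORS], and a continuous compactly supported $f\in H^{1/2}$, such that $\sqrt N(f(M)_{11}-b_N)$ is not tight for any constants $b_N$.*

*(b) If $u$ satisfies (L) and $\kappa(u,u,u,u)=0$, then $\sup_{f\in\mathcal F_2}|Z_N^{uu}(f)|\to\infty$ in probability.*

Let $\xi_1,\dots,\xi_N$ be orthonormal eigenvectors of $M$, with eigenvalues $\lambda_1\le\dots\le\lambda_N$. Choose the basis of $\ker M$ according to Haar measure, conditionally on $M$. In the other eigenspaces any measurable choice is allowed. Put
$$X_N(t)=\sqrt{\beta N/2}\sum_{j\le Nt}\big(|\xi_j^*u|^2-1/N\big),\qquad 0\le t\le1.\tag{1.2}$$

**Theorem 5.** *Suppose the entries have one common law independent of $N$. Then $X_N$ converges in $D[0,1]$ to a standard Brownian bridge if and only if $\kappa_{11}\sum_i|u_i|^4\to0$.*

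Thus, in the real case, $\mathbb Ea_{11}^4=3$ is sufficient as well as necessary for convergence along all sequences of unit vectors.

### 1.4 Method

We add the columns of $A$ one at a time, moving the spectral parameter so that the resolvent is nearly a martingale. This gives a local law that needs only four moments. It is a discrete form of the method of characteristics; see [SW] and, for sample covariance matrices, [MM]. Rank-one updates with a moving real parameter are the basis of the barrier method [BSS, CT].

We pass from resolvents to intervals using Pleijel's inversion estimate, as in [ES], and then use chaining. The class $\mathcal F_p$ is suggested by Dudley's theorem for empirical processes [D].

## 2. Tools

Constants $C$ never depend on $N$, the spectral parameter or the unit vectors, and $N$ is taken large. An event is *negligible* if its probability is $O(N^{-D})$ for every $D$. We write $\operatorname{tr}=N^{-1}\operatorname{Tr}$. For vectors, $\|\cdot\|_q$ is the $\ell^q$ norm and $\|\cdot\|=\|\cdot\|_2$.

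Let $x_1,\dots,x_n$ be the columns of $N^{-1/2}A$. Let $\mathbb E_k$ denote conditional expectation given $x_1,\dots,x_{k-1}$.

The Burkholder–Rosenthal inequality [HH, Theorem 2.11], applied to $D_k-\mathbb E_kD_k$, gives for adapted scalars $D_k$ and $r\ge2$
$$\mathbb E\max_l\Big|\sum_{k\le l}D_k\Big|^r\le C_r\,\mathbb E\Big[\Big(\sum_k|\mathbb E_kD_k|\Big)^r+\Big(\sum_k\mathbb E_k|D_k|^2\Big)^{r/2}+\sum_k|D_k|^r\Big].\tag{2.1}$$
For independent summands we call this Rosenthal's inequality.

Let $x=x_k$ and let $B,B'$ be deterministic matrices. Direct expansion gives $\mathbb Ex^*Bx=\operatorname{tr}B$ and
$$N^2\,\mathbb E(x^*Bx-\operatorname{tr}B)(x^*B'x-\operatorname{tr}B')=\operatorname{Tr}BB'+(2-\beta)\operatorname{Tr}BB'^{T}+\sum_i\kappa_{ik}B_{ii}B'_{ii}.\tag{2.2}$$
Consequently, for deterministic vectors $w$,
$$\mathbb E|x^*Bx-\operatorname{tr}B|^2\le \frac CN\operatorname{tr}B^*B,\qquad \mathbb E\|Bx\|^4\le C(\operatorname{tr}B^*B)^2,\qquad \mathbb E|x^*w|^4\le \frac{C\|w\|^4}{N^2}.\tag{2.3}$$

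We also need a lower tail bound. For some $c_0>0$,
$$\mathbb P\big(\|Bx\|^2<c_0\operatorname{tr}B^*B\big)\le C\exp\big(-c_0\operatorname{Tr}B^*B/\|B\|^2\big).\tag{2.4}$$
To prove it, choose a constant $T$ so that each event $|a_{ik}|\le T$ has probability at least $3/4$, and the variance of $a_{ik}$ conditional on it is at least $1/2$. Let $S=\{i:|a_{ik}|\le T\}$. By Hoeffding's inequality, $\sum_{i\in S}\|Be_i\|^2\ge\frac12\operatorname{Tr}B^*B$ except with the probability allowed in (2.4).

Condition on such an $S$ and on the entries outside $S$. Then $F=\sqrt N\|Bx\|$ is a convex, $\|B\|$-Lipschitz function of independent variables bounded by $T$, and $\mathbb EF^2\ge\frac14\operatorname{Tr}B^*B$. Talagrand's inequality [T, Theorem 2.1.13] gives
$$\mathbb P\big(|F-\operatorname{med}F|>tT\|B\|\big)\le Ce^{-t^2/C}.$$
Hence $\operatorname{med}F\ge\frac12(\operatorname{Tr}B^*B)^{1/2}-C\|B\|$, and (2.4) follows.

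## 3. A local law under four moments

For $\operatorname{Im}z>0$, the Stieltjes transform $m=\int(\lambda-z)^{-1}d\mu_N$ satisfies $z=-1/m+c/(1+m)$. Put
$$\theta=\frac m{1+m},\qquad \sigma=\frac{\operatorname{Im}m}{|m|},\qquad z_k=-\frac1m+\frac{k/N}{1+m},\qquad y_k=1-\frac kN|\theta|^2,\qquad y=y_n.$$
Then
$$z_n=z=1+c-\theta^{-1}-c\theta,\qquad |m|\operatorname{Im}z_k=\sigma y_k.$$
In particular $0<y\le y_k\le1$.

Fix $\gamma\in(0,1/10)$ and $C_0<\infty$, and define
$$\mathcal D=\{z:\ \operatorname{Im}z>0,\ |z|\le C_0,\ Ny\sigma^4\ge N^\gamma\}.$$
On $\mathcal D$ we have $|\theta|\asymp1$. Comparison with an integral gives
$$\frac1N\sum_{k\le l}y_k^{-1-a}\le C_ay_l^{-a}\quad(a>0),\qquad \frac1N\sum_{k\le n}y_k^{-1}\le C\log N.\tag{3.1}$$

Let $M_k=\sum_{j\le k}x_jx_j^*$, and define the normal matrices
$$R_k=m^{-1}(M_k-z_k)^{-1},\qquad Q_k=m^{-1}(M_{k-1}-z_k)^{-1}.$$
Thus $R_0=I$ and $R_n=m^{-1}(M-z)^{-1}$.

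Given a unit vector $u$ and $1\le K\le\infty$, set
$$\mathcal B_k=\{|x_k(i)|\le K\text{ and }|u_ix_k(i)|\le KN^{-1/4}\text{ for all }i\},\qquad \Omega_K=\bigcap_k\mathcal B_k.$$
Markov's inequality gives $\mathbb P(\mathcal B_k^c)\le C/(K^4N)$, so $\mathbb P(\Omega_K^c)\le C/K^4$.

We call $(r,K)$ *admissible* if either $(r,K)=(2,\infty)$, or $r=2+\gamma/2$ and $K<\infty$. In the second case, the constants in moment bounds may depend on $K$.

**Proposition 6.** *The following hold uniformly for $z\in\mathcal D$ and unit vectors $u$.*

*(a) Outside a negligible event, $|\operatorname{tr}R_k-1|\le N^{\gamma/4}/(N\sigma y_k)$ for all $k$.*

*(b) For admissible $(r,K)$,*
$$\Big\|1_{\Omega_K}\max_k|u^*R_ku-1|\Big\|_{L^r}\le \frac C{\sigma\sqrt{Ny}}.$$

*(c) For all $k$, $\ \mathbb E\|Q_ku-u\|_4^4+\mathbb E\|Q_k^*u-u\|_4^4\le CN^{-\gamma}y^{-2}$.*

*Proof.* **Step 1: identities.** Write $R=R_{k-1}$, $Q=Q_k$, $x=x_k$, and put
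$$\Delta=x^*Qx-1,\qquad d=1+\theta\Delta=\frac{1+mx^*Qx}{1+m}.$$
We have $\|R\|,\|Q\|\le1/(\sigma y_k)\le N$ and $Q-R=\theta RQ/N$. In particular, $\|Qv\|=(1+O(N^{-\gamma}))\|Rv\|$ for every $v$. The Sherman–Morrison formula gives
$$R_k-R_{k-1}=\frac\theta NQ^2-\frac\theta d\,Qxx^*Q-\frac{\theta^2}{N^2}QRQ.\tag{3.2}$$
With $P=v^*Qxx^*Qu$, the identity $1/d=1-\theta\Delta/d$ turns this into
$$v^*(R_k-R_{k-1})u=-\theta(P-\mathbb E_kP)+\theta^2\frac{P\Delta}d-\frac{\theta^2}{N^2}v^*QRQu.\tag{3.3}$$

A resolvent $G$ at $z_k$ satisfies $\operatorname{Im}G=(\operatorname{Im}z_k)G^*G$. This yields
$$\big|y_k\|R_ku\|^2-1\big|\le\frac{|u^*R_ku-1|}\sigma,\qquad \big|y_k\operatorname{tr}R_k^*R_k-1\big|\le\frac{|\operatorname{tr}R_k-1|}\sigma.\tag{3.4}$$
Applied to $\operatorname{Im}(mx^*Qx)$, it also yields
$$|d|\ge|\theta|\sigma y_k\|Qx\|^2.\tag{3.5}$$

**Step 2: the trace.** Let $V_k=N\sigma y_k(\operatorname{tr}R_k-1)$, and let $\tau$ be the first $k$ with $|V_k|>N^{\gamma/4}$. On $\{\tau\ge k\}$, (3.4) and (2.3) give
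$$\operatorname{tr}Q^*Q=\frac{1+O(N^{-3\gamma/4})}{y_k},\qquad \mathbb E_k\Delta=\operatorname{tr}R-1+O\Big(\frac1{Ny_k}\Big),\qquad \mathbb E_k|\Delta|^2\le\frac C{Ny_k}.\tag{3.6}$$
Put $W=x^*Q^2x$. By (3.5) and (2.3),
$$|W/d|\le \frac C{\sigma y_k},\qquad \mathbb E_k|W-\mathbb E_kW|^2\le \frac C{N\sigma^2y_k^3}.$$
Take the trace in (3.2), and use
$$W/d=W-\theta\Delta\, W/d=W-\theta W\Delta+\theta^2\Delta^2\,W/d.$$
The bound on $|W/d|$ and the first expansion give
$$|V_k-\mathbb E_kV_k|\le C,\qquad \mathbb E_k|V_k-\mathbb E_kV_k|^2\le \frac C{Ny_k}.$$
The second expansion, with Cauchy–Schwarz for the covariance of $W$ and $\Delta$, gives
$$\mathbb E_kV_k=\frac{y_k}{y_{k-1}}\Big(1+\frac{\theta^2}N\operatorname{tr}Q^2\Big)V_{k-1}+O\Big(\frac1{Ny_k}\Big).$$
Since $1+|\theta|^2/(Ny_k)=y_{k-1}/y_k$, (3.6) shows that the coefficient of $V_{k-1}$ has modulus at most $1+CN^{-3\gamma/4}/(Ny_k)$. Therefore
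$$|\mathbb E_kV_k|\le|V_{k-1}|+\frac C{Ny_k}.$$

The Hessian of $\zeta\mapsto\cosh|\zeta|$ on $\mathbb R^2$ has norm at most $\cosh|\zeta|$. Taylor's formula thus gives, on $\{\tau\ge k\}$,
$$\mathbb E_k\cosh|V_k|\le e^{C/(Ny_k)}\cosh|V_{k-1}|.$$
By (3.1), $\mathbb E\cosh|V_{\tau\wedge n}|\le N^C$. Hence $\mathbb P(\tau\le n)\le2N^Ce^{-N^{\gamma/4}}$, proving (a).

**Step 3: one-step bounds for vectors.** Let
$$\mathcal G_k=\mathcal B_k\cap\{\|Q_kx_k\|^2\ge c_0/(2y_k)\}.$$
On $\{\tau\ge k\}$ we have $\operatorname{Tr}Q^*Q/\|Q\|^2\ge N^\gamma/2$. By (2.4), $\mathcal B_k\setminus\mathcal G_k$ is then conditionally negligible, and $\mathbb E_k1_{\mathcal G_k^c}\le C/N$.

On $\mathcal G_k$, (3.5) gives
$$|d|\ge\sigma/C,\qquad \|Qx\|/|d|\le C/(\sigma\sqrt{y_k}).\tag{3.7}$$
On $\{\tau\ge k\}$, the conditional probability of $|d|<1/2$ is at most $C/(Ny_k)$, by (3.6). Thus
$$\mathbb E_k1_{\mathcal G_k}\frac{\|Qx\|^4}{|d|^4}\le \frac C{y_k^2}+\frac C{\sigma^4y_k^2}\cdot\frac1{Ny_k}\le \frac C{y_k^2}.\tag{3.8}$$

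Let $\chi_k$ be the indicator of $\{\tau\ge k\}\cap\bigcap_{j<k}\mathcal G_j$. It depends only on $x_1,\dots,x_{k-1}$. Define
$$D_k=\chi_k1_{\mathcal G_k}(R_k-R_{k-1})u,\qquad S_l=\sum_{k\le l}D_k,\qquad Y_*=\max_l|u^*S_l|,\qquad U=1+Y_*/\sigma.$$
On $\Omega_K$, outside a negligible event, $S_l=R_lu-u$ for all $l$. Also $S_{k-1}=R_{k-1}u-u$ whenever $\chi_k=1$. So (3.4) gives the pathwise bound
$$\chi_k\|Q_ku\|^2\le CU/y_k.\tag{3.9}$$

For a unit vector $v\in\mathbb C^N$, put $b=\chi_k\|Qv\|\|Qu\|/N$. By (2.3), $\chi_k\mathbb E_k|P|^2\le Cb^2$. Applying Cauchy–Schwarz to the first two terms of (3.3) gives
$$|\mathbb E_kv^*D_k|\le Cb\Big(\frac1{\sqrt N}+\frac1{\sigma\sqrt{Ny_k}}+\frac1{N\sigma y_k}\Big)\le\frac{Cb}{\sigma\sqrt{Ny_k}}.\tag{3.10}$$
From (3.2) we obtain
$$|v^*D_k|\le C\big(b+\chi_k1_{\mathcal G_k}|P|/\sigma\big),\qquad \mathbb E_k|v^*D_k|^2\le Cb^2/\sigma^2,\tag{3.11}$$
$$\|D_k\|\le C\chi_k\Big(\frac{\|Qu\|}{N\sigma y_k}+1_{\mathcal G_k}|x^*Qu|\frac{\|Qx\|}{|d|}\Big).\tag{3.12}$$

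Introduce the finite quantity
$$J=\sum_k\mathbb E\,\chi_k1_{\mathcal B_k}\big(|x_k^*Q_ku|^{2r}+|x_k^*Q_k^*u|^{2r}\big).$$
For $v=u$ we have $b\le CU/(Ny_k)$. Therefore (2.1), (3.1), (3.10) and (3.11) imply
$$\mathbb EY_*^r\le C\sigma^{-r}\big((Ny)^{-r/2}\,\mathbb EU^r+J\big).\tag{3.13}$$

**Step 4: coordinates.** For every unit $v$ we have $b\le C\sqrt U/(N\sigma y_k^{3/2})$. Fix $l$ and put $s_i=\sum_{k\le l}\mathbb E_k|D_k(i)|^2$. Using (3.1) and $Ny_l\sigma^4\ge N^\gamma$, we get
$$\Big(\sum_{k\le l}\|\mathbb E_kD_k\|\Big)^2+\max_is_i\le\frac{CUN^{-\gamma}}{y_l},\qquad \sum_is_i\le\frac{CU}{y_l}.$$
The first bound comes from (3.10) and (3.11). The second comes from (3.12), (3.8) and Cauchy–Schwarz. Furthermore, (3.12) and (3.7) give
$$\sum_{k\le l}\mathbb E\|D_k\|^{2r}\le Cy_l^{-r}\big(N^{-\gamma}\mathbb EU^r+\sigma^{-2r}J\big).$$

Apply (2.1) with exponent $2r$ to each coordinate of $S_l$, and sum over coordinates. Use Minkowski's inequality for the drift terms and $\sum_is_i^r\le(\max_is_i)^{r-1}\sum_is_i$ for the variance terms. This bounds $\mathbb E\|S_l\|_{2r}^{2r}$ by the right side of the last display.

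Since $\chi_k\|(Q-R)u\|\le CN^{-\gamma}\sqrt{U/y_k}$, it follows that
$$\mathbb E\chi_k\|Q_ku-u\|_{2r}^{2r}\le Cy_k^{-r}\big(N^{-\gamma}\mathbb EU^r+\sigma^{-2r}J\big).\tag{3.14}$$
The same argument applied to the adjoint of (3.2) proves (3.14) for $Q_k^*$.

**Step 5: closing the estimates.** For deterministic $w$,
$$\mathbb E1_{\mathcal B_k}|x_k^*w|^{2r}\le C\big(N^{-r}\|w\|^{2r}+N^{-1-r/2}+N^{-2}\|w-u\|_{2r}^{2r}\big).\tag{3.15}$$
For $r=2$ this follows from (2.3). For $K<\infty$, let $\hat x$ be $x_k$ with the coordinates violating $\mathcal B_k$ set to zero. Then
$$\|\mathbb E\hat x\|\le C/N,\qquad \mathbb E|\hat x_i|^{2r}\le CN^{-2},\qquad \mathbb E|u_i\hat x_i|^{2r}\le C|u_i|^4N^{-1-r/2},$$
and Rosenthal's inequality for $\hat x^*w$ gives (3.15).

Apply (3.15) conditionally, with $w=Q_ku$ and $w=Q_k^*u$, and sum over $k$. By (3.9), (3.14) and (3.1),
$$J\le C(Ny)^{-r/2}\mathbb EU^r+CN^{-1}y^{1-r}\big(N^{-\gamma}\mathbb EU^r+\sigma^{-2r}J\big).$$
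Because $y\ge1/N$ and $r\le2+\gamma/2$, we have $N^{-1}y^{1-r}\le N^{\gamma/2}(Ny)^{-r/2}$. The coefficient of $J$ on the right is therefore at most
$$CN^{\gamma/2}(Ny\sigma^4)^{-r/2}\le CN^{-\gamma/2}.$$
Hence $J\le C(Ny)^{-r/2}\mathbb EU^r$, and (3.13) becomes
$$\|Y_*\|_{L^r}\le\frac C{\sigma\sqrt{Ny}}\Big(1+\frac{\|Y_*\|_{L^r}}\sigma\Big).$$
Since $\sigma^2\sqrt{Ny}\ge N^{\gamma/2}$, the last term can be absorbed. This proves (b) and gives $\mathbb EU^r\le C$. Then (3.14) with $(r,K)=(2,\infty)$ proves (c). Negligible events do not affect these bounds, because $\|R_k\|,\|Q_k\|\le N$. ∎

## 4. The CLT for resolvents

**Lemma 7.** *Let $u,v$ satisfy (L). Let $z=z_N$ be bounded, with $\sigma$ and $y$ bounded away from zero. Put $P_k=u^*Q_kx_kx_k^*Q_kv$. Then*
$$N\sum_k\mathbb E|P_k|^21\{|P_k|>\varepsilon N^{-1/2}\}\to0\qquad(\varepsilon>0),\tag{4.1}$$
$$\sqrt N\,\mathbb E\Big|u^*(R_n-I)v+\theta\sum_k(P_k-\mathbb E_kP_k)\Big|\to0.\tag{4.2}$$
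*In particular, $\sqrt N\,\mathbb Eu^*(R_n-I)v\to0$.*

*Proof.* Here $\|Q_k\|\le C$. Let $w=Q_kv$, $\zeta_i=\bar a_{ik}w_i$ and $H_k=\sum_i\zeta_i=\sqrt N\,x_k^*w$. Split each $\zeta_i$ at level $\delta N^{1/4}$ and center both parts under $\mathbb E_k$. This writes $H_k=H'+H''$, where Rosenthal's inequality gives, for large $N$,
$$\mathbb E_k|H'|^6\le C\delta^2\sqrt N,\qquad \mathbb E_k|H''|^4\le C\sum_i\mathbb E_k|\zeta_i|^41\{|\zeta_i|>\delta N^{1/4}\}.$$
For every $t>0$,
$$|H_k|^41\{|H_k|>t\}\le64t^{-2}|H'|^6+16|H''|^4,$$
$$|\zeta_i|^41\{|\zeta_i|>t\}\le16|a_{ik}v_i|^41\{|a_{ik}v_i|>t/2\}+16|a_{ik}|^4|w_i-v_i|^4.$$
By (L) and Proposition 6(c),
$$\limsup_N\frac1N\sum_k\mathbb E|H_k|^41\{|H_k|>\varepsilon N^{1/4}\}\le C\delta^2/\varepsilon^2.$$
Let $\delta\to0$. The same argument applies to $w=Q_k^*u$, and (4.1) follows.

Choose $\varepsilon_N\to0$ so slowly that (4.1) holds with $\varepsilon=\varepsilon_N$. Write $P_k=P_k'+P_k''$, where $P_k'=P_k1\{|P_k|\le\varepsilon_NN^{-1/2}\}$.

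The expression inside the modulus in (4.2) is bounded in $L^2$, so negligible events may be ignored. By (3.3) it equals $\theta^2\sum_kP_k\Delta_k/d_k+O(1/N)$. Outside a negligible event, all $|d_k|\ge1/C$ by (3.7), and then
$$|P_k\Delta_k/d_k-P_k'\Delta_k|\le C\big(|P_k'||\Delta_k|^2+|P_k''\Delta_k|\big).$$
We have $\mathbb E|\Delta_k|^2\le C/N$. Hence the sum of the right sides has mean $o(N^{-1/2})$, using Cauchy–Schwarz and (4.1) for the second term.

The martingale part of $\sum_kP_k'\Delta_k$ has variance at most $C\varepsilon_N^2/N$. Its predictable part differs from $\sum_k\mathbb E_kP_k\Delta_k$ by $o(N^{-1/2})$ in $L^1$. Finally, $P_k$ is a quadratic form with a bounded rank-one matrix, so (2.2) gives
$$|\mathbb E_kP_k\Delta_k|\le CN^{-1}|\operatorname{tr}Q_k-1|+CN^{-2}.$$
By Proposition 6(a), the sum of these terms has mean $O(N^{\gamma/4-1})$. This proves (4.2). ∎

Let $\mathcal R$ be the real span of the real and imaginary parts of the functions $(\lambda-z)^{-1}$, $z\notin\mathbb R$.

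**Lemma 8.** *The finite-dimensional convergence in Theorem 2 holds for test functions in $\mathcal R$.*

*Proof.* Extend the notation to $\operatorname{Im}z<0$ by conjugation. For $g_z(\lambda)=1/(m(z)(\lambda-z))$ we have $Z_N^{uv}(g_z)=\sqrt Nu^*(R_n-I)v$.

The martingale CLT [HH, Corollary 3.1] requires the Lindeberg condition and convergence in probability of the summed conditional covariances to constants. By Lemma 7, only the latter remains to be checked.

Let primes refer to a second fixed point $z'$, and put $t=k/N$. Since $Q_k=(1-t\theta+mM_{k-1})^{-1}$,
$$mQ_k-m'Q_k'=(m-m')(1-t\theta\theta')Q_kQ_k'.$$
For $z\ne z'$, Proposition 6(b) and polarization show that
$$u^*Q_kQ_k'v-\frac{u^*v}{1-t\theta\theta'}\to0\quad\text{in }L^2,\text{ uniformly in }k.$$
This extends to $z=z'$, because $Q_k(z)$ is locally Lipschitz in $z$, uniformly in $N$ and $k$.

Apply (2.2) with $B=Q_kvu^*Q_k$ and $B'=Q_k'v'u'^*Q_k'$. In its last term, Proposition 6(c) and Hölder's inequality allow us to replace $Q_k$ and $Q_k'$ by $I$. The limiting covariance is therefore
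$$\big[(u^*v')(u'^*v)+(2-\beta)(u^*u')(v^*v')\big]\int_0^{c_\infty}\frac{\theta\theta'\,dt}{(1-t\theta\theta')^2}+c_\infty\theta\theta'\,\kappa(u,v,u',v'),$$
with all quantities now evaluated at $c_\infty$. The integral equals $c_\infty\theta\theta'/(1-c_\infty\theta\theta')$. The equation for $m$ gives
$$\operatorname{Cov}_\mu(g_z,g_{z'})=\frac{m-m'}{mm'(z-z')}-1=\frac{c_\infty\theta\theta'}{1-c_\infty\theta\theta'},\qquad \rho(g_z)=-\sqrt{c_\infty}\,\theta,$$
where the covariance is extended bilinearly. This is (1.1). ∎

## 5. Intervals

Fix $u$, and let $\nu=\sum_j|\xi_j^*u|^2\delta_{\lambda_j}$ be its spectral measure. Write $Z=\sqrt N(\nu-\mu_N)$ and $Y(z)=u^*R_nu-1$. For an admissible pair $(r,K)$, write $\|X\|_*=\|X1_{\Omega_K}\|_{L^r}$.

We use the coordinate
$$z(\omega)=1+c-2\sqrt c\cos\omega,\qquad \omega=\phi+i\psi.$$
It identifies $[0,\pi]$ with $[E_-,E_+]$. Put $\delta=|1-\sqrt c|$ and
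$$h(\phi)=\frac{\phi(\pi-\phi)}{\delta+\phi}.$$
This function is concave and satisfies $C^{-1}\min(\phi,\pi-\phi)\le h\le\pi$.

Consider the triangle $0<\psi\le\min(\phi,\pi-\phi)$. There $\theta=c^{-1/2}e^{i\omega}$, and $|1-\theta|\asymp\delta+\phi$. For the lower bound, note that $|\sqrt c-e^{i\omega}|$ is at least both $\phi/C$ and $\delta-2\phi$. Using $\sigma=\sin\phi/|1-\theta|$ and $y=1-e^{-2\psi}$, we obtain in this triangle
$$\sigma\asymp h(\phi),\qquad y\asymp\psi,\qquad |z'(\omega)|\asymp\sin\phi,\qquad \operatorname{Im}z\asymp\psi\sin\phi,\qquad |mz'(\omega)|\asymp\sigma.\tag{5.1}$$
We take $C_0$ large enough to bound $|z|$ there.

In the variable $\phi$, the continuous part of $\mu_N$ has density
$$\frac{2c}\pi\,\frac{\sin^2\phi}{|\sqrt c-e^{i\phi}|^2}\asymp h(\phi)^2.\tag{5.2}$$
For an interval $I\subset[E_-,E_+]$, with or without its endpoints, let $\ell(I)$ be its length in $\phi$, and put $\Lambda(I)=\int_Ih^4d\phi$.

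**Lemma 9.** *If $\Lambda(I)\ge N^{7\gamma-1}$, then $\|Z(I)\|_*\le C\sqrt{\ell(I)}$.*

*Proof.* Write $\ell=\ell(I)$, and consider the path $\omega=\phi+i\operatorname{dist}(\phi,\partial I)$ over $I$. It lies in the triangle. Concavity gives $h(\phi)\ge(\psi/\ell)\max_Ih$ on this path, so
$$Ny\sigma^4\ge C^{-1}N\Lambda(I)(\psi/\ell)^5\ge C^{-1}N^{7\gamma}(\psi/\ell)^5.$$
Descend from the top of the path on each side until $Ny\sigma^4$ first equals $N^\gamma$. Let $\Gamma\subset\mathcal D$ be the image under $z$ of the part traversed, oriented from left to right. At both ends of $\Gamma$ we have $\psi\le C\ell N^{-6\gamma/5}$.

We use the following form of Pleijel's estimate. If $\eta=\operatorname{Im}z$ and $|E-z|\le C\eta$, then
$$\Big|1\{\lambda>E\}-\frac1\pi\arg(z-\lambda)-\frac\eta\pi\operatorname{Re}\frac1{\lambda-z}\Big|\le C\eta\operatorname{Im}\frac1{\lambda-z},\tag{5.3}$$
and the same holds with $\lambda\ge E$. Indeed, put $t=(\lambda-\operatorname{Re}z)/\eta$. Then $\arg(z-\lambda)=\pi/2+\arctan t$, so the left side is $O(1/(1+t^2))$.

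By (5.1), we may apply (5.3) to each endpoint of $I$ and the corresponding end of $\Gamma$. Integrate against $\nu-\mu_N$, whose Stieltjes transform is $mY$, and subtract the two results. This gives
$$(\nu-\mu_N)(I)=\frac1\pi\operatorname{Im}\int_\Gamma mY\,dz+O\Big(\sum_{\text{ends}}\sigma y(\sigma+|Y|)\Big).\tag{5.4}$$
At each end, Proposition 6(b) gives $\|Y\|_*\le C\sigma$. The corresponding error therefore has $\|\cdot\|_*$ norm at most
$$C\sigma^2y=C\sqrt{yN^{\gamma-1}}\le CN^{-\gamma/10}\sqrt{\ell/N}.$$
Along $\Gamma$, (5.1) and Proposition 6(b) give $\|mz'(\omega)Y\|_*\le C(N\psi)^{-1/2}$. Integrating over $\psi\le\ell/2$ proves the lemma. ∎

It remains to treat zero and the exterior of the support. Call zero *retained* if $1-c\ge N^{-2/3}$. Let $O$ be the complement of $[E_-,E_+]$, with zero removed if it is retained. Thus $\mu_N(O)\le N^{-2/3}$.

**Lemma 10.** *If zero is retained, then $\|Z(\{0\})\|_*\le C\sqrt{1-c}$. In all cases $\|Z(O)\|_*\le C$. Under (L), $\mathbb E|Z(O)|\to0$.*

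*Proof.* Suppose zero is retained, and let $z=i\eta$ with $\eta\downarrow0$ and $N$ fixed. Then $m\sim i(1-c)/\eta$, so $\sigma\to1$ and $y\to1-c$. Thus $z\in\mathcal D$ for small $\eta$. Also $Y\to\nu(\{0\})/(1-c)-1$ boundedly. Proposition 6(b) gives the first claim. The second follows from Lemma 9 and $Z(\mathbb R)=0$.

Assume (L), and take expectations in (5.4) for $I=[E_-,E_+]$. For each fixed $\omega$, Lemma 7 gives $\sqrt N\,mz'(\omega)\mathbb EY\to0$. This quantity is dominated by $C\psi^{-1/2}$ on $\Gamma$. Hence $\mathbb EZ([E_-,E_+])\to0$.

When zero is retained, we also have $\mathbb EZ(\{0\})\to0$. If $c_\infty=1$, this follows from the first claim. If $c_\infty<1$, apply Lemma 7 at $z=i\eta_N$ with $\eta_N\to0$ fast enough.

Consequently $\mathbb EZ(O)\to0$. Since $Z(O)\ge-N^{-1/6}$, it follows that $\mathbb E|Z(O)|\to0$. ∎

**Remark 11.** Let $\bar\nu=N^{-1}\sum_j\delta_{\lambda_j}$ and $\bar Z=\sqrt N(\bar\nu-\mu_N)$. By Proposition 6(a),
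$$\|\operatorname{tr}R_n-1\|_*\le \frac{CN^{-\gamma/4}}{\sigma\sqrt{Ny}}.$$
The same proofs therefore give the norm bounds of Lemmas 9 and 10 for $\bar Z$, with an extra factor $N^{-\gamma/10}$.

## 6. Proofs of Theorems 1 and 2 and Corollary 3

### Chaining

We may assume $p>1$. Let $q=p/(p-1)>2$, and choose $\gamma$ so small that
$$2+\frac\gamma2\le q,\qquad \frac{7\gamma}2<\frac{1-7\gamma}5\Big(\frac12-\frac1q\Big).\tag{6.1}$$

Let $\mathcal P_j$ be nested partitions of $[E_-,E_+]$ into $2^j$ intervals of equal $\Lambda$-measure. Let $j_*$ be the last level at which this measure is at least $N^{7\gamma-1}$. Then $2^{-j_*}\asymp N^{7\gamma-1}$.

The lower bound on $h$ gives $\Lambda(I)\ge\ell(I)^5/C$. Since the lengths sum to $\pi$, for every $a>2$ we have
$$\Big(\sum_{I\in\mathcal P_j}\ell(I)^{a/2}\Big)^{1/a}\le C\,2^{-\frac j5(\frac12-\frac1a)}.\tag{6.2}$$
By (5.2) and Cauchy–Schwarz,
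$$\Lambda(I)/C\le\mu_N(I)\le C\sqrt{\ell(I)\Lambda(I)}.$$
Together with (6.1) and (6.2), this gives, for some $\epsilon_0\in(0,1/6)$,
$$\Big(\sum_{I\in\mathcal P_{j_*}}\big(\sqrt N\mu_N(I)\big)^q\Big)^{1/q}\le CN^{-\epsilon_0}.\tag{6.3}$$

Define $f_j$ to be the $\mu_N$-average of $f$ on each cell of $\mathcal P_j$. Set $f_j(0)=f(0)$ if zero is retained, and $f_j=0$ on $O$. Write $\hat I$ for the parent of a cell $I$.

On $I\in\mathcal P_l$, the function $f_l-f_{l-1}$ is constant and bounded by $\operatorname{osc}(f,\hat I)$. On $I\in\mathcal P_{j_*}$, the function $f-f_{j_*}$ has $\mu_N$-integral zero and is bounded by $\operatorname{osc}(f,I)$. Also $\sqrt N\nu(I)\le|Z(I)|+\sqrt N\mu_N(I)$. Hence, for $j<j_*$,
$$\begin{aligned}|Z(f-f_j)|\le{}&2\sum_{l=j+1}^{j_*}\sum_{I\in\mathcal P_l}\operatorname{osc}(f,\hat I)|Z(I)|+\sum_{I\in\mathcal P_{j_*}}\operatorname{osc}(f,I)\sqrt N\mu_N(I)\\&+\sup|f|\,\big(|Z(O)|+2N^{-1/6}\big).\end{aligned}\tag{6.4}$$
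At each level, $\sum_I\operatorname{osc}(f,\hat I)^p\le2\operatorname{var}_p(f)^p$. Hölder's inequality now gives, simultaneously for all $f$,
$$|Z(f)|\le\|f\|_{L^2(\mu_N)}\Theta_j+C\|f\|_{[p]}\big(\Xi_j+|Z(O)|+N^{-\epsilon_0}\big),\tag{6.5}$$
where
$$\Theta_j^2=\sum_I\frac{Z(I)^2}{\mu_N(I)},\qquad \Xi_j=\sum_{l=j+1}^{j_*}\Big(\sum_{I\in\mathcal P_l}|Z(I)|^q\Big)^{1/q}.$$
The sum defining $\Theta_j$ runs over $\mathcal P_j$, together with $\{0\}$ if zero is retained.

Lemmas 9 and 10 give $\mathbb E\Theta_j^2\le C2^j$. For $r=2+\gamma/2\le q$, bound the $\ell^q$ norms in $\Xi_j$ by $\ell^r$ norms. Lemma 9 and (6.2) then give
$$\|\Xi_j1_{\Omega_K}\|_{L^r}\le C_K\,2^{-\frac j5(\frac12-\frac1r)}.\tag{6.6}$$

### Proof of Theorem 1

By polarization it suffices to take $v=u$. The uniform bound follows from (6.5) with $j=0$, (6.6), Lemma 10 and $\mathbb P(\Omega_K^c)\le C/K^4$.

For the second moment, take $L^2$ norms term by term in (6.4), using Lemmas 9 and 10 with $(r,K)=(2,\infty)$. Then apply Hölder's inequality, (6.2) with $a=q$, and (6.3). This gives $\|Z(f-f_0)\|_{L^2}\le C\|f\|_{[p]}$. Finally, $|Z(f_0)|\le\Theta_0\sup|f|$. ∎

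By Remark 11, inequality (6.5) applied to $\bar Z$ also gives
$$\sup_{f\in\mathcal F_p}|\bar Z(f)|\to0\quad\text{in probability}.\tag{6.7}$$

### Proof of Theorem 2

By Scheffé's lemma, $\mu_N\to\mu$ in total variation. In (6.5), choose first $K$ large, then $j$ large, and use $\mathbb E|Z(O)|\to0$. For all $B,\varepsilon>0$ we obtain
$$\lim_{\delta\downarrow0}\limsup_N\mathbb P\Big(\sup\big\{|Z_N^{uu}(f)|:\|f\|_{[p]}\le B,\ \|f\|_{L^2(\mu)}\le\delta\big\}>\varepsilon\Big)=0.\tag{6.8}$$
Condition (L) is preserved by fixed linear combinations of vectors. Polarization therefore gives (6.8) for every $Z_N^{uv}$.

Next, every $f\in\mathcal F_p$ is an $L^2(\mu)$-limit of functions $g\in\mathcal R$ with $\|g\|_{[p]}\le C$. To see this, let $\tilde f$ equal $f(0)$ on $[-\varepsilon,\varepsilon]$, equal $f$ on $(\varepsilon,L]$, and vanish elsewhere. For small $\varepsilon$ it is close to $f$ in $L^2(\mu)$, and its $p$-variation on $\mathbb R$ is at most $C$.

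Convolution with the Poisson kernel increases neither this variation nor the supremum. The convolutions converge to $\tilde f$ at its continuity points, which include zero and all but countably many other points. So they converge in $L^2(\mu)$. Discretizing the measure $\tilde f(\lambda)d\lambda$ approximates each convolution by elements of $\mathcal R$, uniformly together with the first derivative. This proves the approximation claim.

Lemma 8 and (6.8) now give finite-dimensional convergence on $\mathcal F_p$, since (1.1) is continuous in $L^2(\mu)$.

The class $\mathcal F_p$ is totally bounded in $L^2(\mu)$. Indeed, replacing $f$ by its averages on a partition of $(0,L]$ into intervals has squared error at most $\operatorname{var}_p(f)^2\max_I\mu(I)$. Total boundedness, the asymptotic equicontinuity (6.8), and finite-dimensional convergence imply convergence in $\ell^\infty(\mathcal F_p)$ to a limit with uniformly $L^2(\mu)$-continuous paths [VW, Section 1.5].

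Finally, Theorem 1 gives uniform integrability of $Z_N^{uv}(f)$, so its mean tends to zero. ∎

### Proof of Corollary 3

By scaling, assume the entries have variance one. Apply Theorem 2 to coordinate vectors. Then $\kappa(e_i,e_i,e_i,e_i)$ is the quantity $\kappa_4(i)$ of [ORS], and all other values of $\kappa$ vanish.

By (1.1), the limiting entries with $i\le j$ are independent Gaussians. Their variances are $\operatorname{Var}_\mu f$ off the diagonal and
$$\frac2\beta\operatorname{Var}_\mu f+\kappa_4(i)\rho(f)^2$$
on the diagonal. If $\beta=2$, the off-diagonal limits are circular. These are the conclusions of [ORS]. The two centerings are equivalent because $\mathbb EZ_N^{uv}(f)\to0$.

Bounded variation corresponds to $p=1$, and a $C^\alpha$ function with $\alpha\le1$ has finite $1/\alpha$-variation. For $f\in H^s$ we may assume $1/2<s<1$. Then $f$ is bounded and continuous, and the fractional Morrey inequality gives
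$$\operatorname{osc}(f,I)\le C|I|^{s-1/2}[f]_{s,I},\qquad [f]_{s,I}^2=\iint_{I^2}\frac{|f(\lambda)-f(\lambda')|^2}{|\lambda-\lambda'|^{1+2s}}\,d\lambda\,d\lambda'.$$
For $p=1/s$ and disjoint intervals in $[0,L]$, Hölder's inequality yields
$$\sum_I\operatorname{osc}(f,I)^p\le C\Big(\sum_I|I|\Big)^{1-p/2}\Big(\sum_I[f]_{s,I}^2\Big)^{p/2}\le C\|f\|_{H^s}^p.\qquad∎$$

## 7. Proof of Theorem 5

Pass to a subsequence along which $\kappa_{11}\sum_i|u_i|^4\to\kappa$. It suffices to show that the Brownian bridge limit holds exactly when $\kappa=0$.

Let $F(\lambda)=\mu([0,\lambda])$, $a=F(0)$ and $k_0=\dim\ker M$. By Theorem 2 and (6.7), the process
$$B_N(\lambda)=\sqrt{\beta N/2}\,(\nu-\bar\nu)([0,\lambda])$$
converges in distribution in $\ell^\infty([0,\infty))$ to $B(F(\lambda))$. Here $B$ is a continuous centered Gaussian process on $[a,1]$. For $t=F(\lambda)$ and $t'=F(\lambda')$, its covariance is
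$$t\wedge t'-tt'+\frac\beta2\kappa\,\rho(1_{[0,\lambda]})\rho(1_{[0,\lambda']}).$$

Applying (6.7) and (6.8) to indicators of points gives
$$\sup_{\lambda>0}\sqrt N(\nu+\bar\nu)(\{\lambda\})\to0\quad\text{in probability}.$$
Thus, uniformly for $j=\lfloor Nt\rfloor>k_0$,
$$X_N(t)=B_N(\lambda_j)+o_{\mathbb P}(1),\qquad F(\lambda_j)=t+o_{\mathbb P}(1).$$
Also $k_0/N\to a$ in probability, and $X_N(k_0/N)=B_N(0)$. It follows that the process $X_N(t\vee(k_0/N))$ converges to $B(t\vee a)$.

When $a<F(\lambda)<1$, we have $\rho(1_{[0,\lambda]})<0$. Hence $\kappa\ne0$ excludes a Brownian bridge limit.

Suppose $\kappa=0$. It remains to treat $j\le k_0$, on the event $k_0\ge1$. Let $T_j$ be partial sums of i.i.d. $\chi^2_\beta$ variables independent of $M$. By the Haar choice of basis, we may write
$$X_N(j/N)=\frac j{k_0}B_N(0)+\sqrt{\frac N{k_0}}\,\nu(\{0\})\cdot\sqrt{\frac{\beta k_0}2}\Big(\frac{T_j}{T_{k_0}}-\frac j{k_0}\Big).$$
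By Donsker's theorem, the factor after the dot is tight in supremum norm, uniformly in $k_0$. As $k_0\to\infty$ it converges to a Brownian bridge $\tilde B$ independent of $B$. Its coefficient equals
$$\sqrt{k_0/N}+\sqrt{2/(\beta k_0)}\,B_N(0).$$

If $a=0$, then $B_N(0)\to0$ in probability, so this part of the process vanishes. If $a>0$, the limit on $[0,a]$ is
$$\frac taB(a)+\sqrt a\,\tilde B(t/a).$$
This is the Markov decomposition of a standard Brownian bridge at time $a$. ∎

## 8. Proof of Theorem 4

**(a) The ensemble.** Take $n=N$. Choose numbers $\alpha_{ik}\in(1,1+1/k)$, for $i,k\ge1$, that are algebraically independent over $\mathbb Q$.

For $(i,k)\ne(1,1)$, let $a_{ik}$ be the centered variable with values $\alpha_{ik}$ and $-1/\alpha_{ik}$. Let $a_{11}$ equal each of $\pm\alpha_{11}$ with probability $1/(2\alpha_{11}^2)$, and equal zero otherwise. All entries have variance one and are bounded by two. Also $\mathbb Ea_{ik}^4\to1$ as $k\to\infty$. Thus all hypotheses of [ORS] hold.

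Let $S_N^0$ and $S_N^1$ be the finite sets of all possible eigenvalues of $M$ when $a_{11}=0$ and when $a_{11}\ne0$, respectively.

**These sets are disjoint.** Let $\mathbb K$ be the algebraic closure in $\mathbb C$ of the field generated by the $\alpha_{ik}$ with $(i,k)\ne(1,1)$. Clearly $S_N^0\subset\mathbb K$.

Fix any realization of the entries other than $a_{11}$, and let $\Pi(\lambda,t)=\det(\lambda-M)$ with $a_{11}=t$. Suppose $\Pi(\lambda,\pm\alpha_{11})=0$ for some $\lambda\in\mathbb K$. Since $\alpha_{11}$ is transcendental over $\mathbb K$, we have $\Pi(\lambda,t)=0$ for all $t$. The resultant of $\Pi(\cdot,0)$ and $\Pi(\cdot,1)$ therefore vanishes.

This resultant is a polynomial over $\mathbb Q$ in the other entries, which are algebraically independent. So it must vanish identically. But take $A$ with first column $te_1$ and $k$th column $e_{k-1}+e_k$ for $k\ge2$. Then $AA^*=H+t^2e_1e_1^*$, where $H$ is tridiagonal with nonzero off-diagonal entries. A common eigenvalue for $t=0$ and $t=1$ would be an eigenvalue both of $H$ and of $H$ with its first row and column deleted. The three-term recurrence for the characteristic polynomials excludes this. Hence $S_N^1\cap\mathbb K=\emptyset$.

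**Separating functions.** Let $\mathcal X$ be the Banach space of continuous functions in $H^{1/2}$ supported in $[1/2,3]$, with norm $\sup|f|+\|f\|_{H^{1/2}}$.

Take a smooth compactly supported $0\le\varphi\le1$ with $\varphi(0)=1$. The function $l^{-1}\sum_{j=l}^{2l-1}\varphi(2^j\lambda)$ equals one at zero, has shrinking support, and has $H^{1/2}$ norm $O(l^{-1/2})$. Indeed, by the Fourier transform, the summands with indices $j,j'$ have $H^{1/2}$ inner product $O(2^{-|j-j'|})$.

Summing translates of such functions gives $f_N\ge0$ with $\|f_N\|_{\mathcal X}\le2$, equal to one on $S_N^1\cap[1,2]$ and to zero on $S_N^0$. If $a_{11}=0$, then $f_N(M)_{11}=0$. Otherwise, by Theorem 1,
$$f_N(M)_{11}\ge1_{[1,2]}(M)_{11}=\mu([1,2])+o_{\mathbb P}(1).$$
Let $M'$ be an independent copy of $M$, and put $T_Nf=\sqrt N(f(M)_{11}-f(M')_{11})$. For some $\varepsilon>0$ and all large $N$,
$$\mathbb P(|T_Nf_N|>\varepsilon\sqrt N)\ge3\varepsilon.\tag{8.1}$$

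**One fixed function.** Suppose $(T_Nf)_N$ were tight for every $f\in\mathcal X$. Then the closed sets
$$\{f:\sup_N\mathbb P(|T_Nf|>t)\le\varepsilon\},\qquad t\in\mathbb N,$$
would cover $\mathcal X$. By Baire's theorem, one of them contains a ball. Taking differences and rescaling gives $t'$ such that $\mathbb P(|T_Nf|>t')\le2\varepsilon$ for all $N$ and all $\|f\|_{\mathcal X}\le2$. This contradicts (8.1).

So $T_Nf$ is not tight for some $f\in\mathcal X$. For this $f$, no constants $b_N$ make $\sqrt N(f(M)_{11}-b_N)$ tight.

**(b)** For disjoint intervals $I_j$, we have $\|\sum_jb_j1_{I_j}\|_{[2]}\le3(\sum_jb_j^2)^{1/2}$. Hence
$$\sup_{f\in\mathcal F_2}|Z(f)|\ge\frac13\Big(\sum_jZ(I_j)^2\Big)^{1/2}.$$
Maximize over partitions with endpoints in a fixed finite grid, and apply Theorem 2. The right side converges in distribution to a positive constant times the $2$-variation of a Brownian bridge on the corresponding grid in $[\mu(\{0\}),1]$. By Lévy's theorem, Brownian paths have infinite $2$-variation on every interval, the supremum being taken over all partitions. Refining the grid proves (b). ∎
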